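\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Joyce's special Lagrangian cones from one cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joyce constructed special Lagrangian cones in $\C^3$ by multiplying the solutions of two ordinary differential equations coordinate by coordinate. We prove his theorem by computing a single $2\times2$ minor. The product $f(s,t)$ satisfies $f\times f_s=\kappa\overline{f_t}$ for a nonzero real constant $\kappa$. This identity and its mirror image give both the Lagrangian condition and the phase condition. They also give conformality, and the same computation proves Joyce's three-variable generalization.
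\end{abstract}

\section{The theorem and its known proof}

Throughout, $(j,k,l)$ is any cyclic permutation of $(1,2,3)$, and $\one=(1,1,1)$. The subscripts $r,s,t$ denote partial derivatives. On $\C^3$ we use the complex \emph{bilinear} dot and cross products, so that
\[
(a\times b)_j=a_kb_l-a_lb_k,\qquad \det(a,b,c)=(a\times b)\cdot c .
\]
The Hermitian product is $\langle a,b\rangle=a\cdot\bar b$, and $a\perp b$ means $\langle a,b\rangle=0$.

Let $\Omega$ be the standard holomorphic volume form, $\Omega(a,b,c)=\det(a,b,c)$. An immersed $3$-fold in $\C^3$ is \emph{special Lagrangian} if $\Re\Omega$ restricts to its volume form, for a suitable orientation \cite{HL}. Equivalently, $\Re\Omega=\pm1$ on an orthonormal basis of each tangent space; the orientation is then the one defined by $\Re\Omega$.

The main result of \cite{J} is the following.

\begin{theorem}[Joyce {\cite[Theorem 5.1]{J}}]\label{main}
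Let $\beta,\gamma\in\R^3$ be nonzero, with $\one,\beta,\gamma$ mutually orthogonal. Let $y(s)$ and $z(t)$ be maps $\R\to\C^3$ satisfying
\begin{equation}\label{ode}
y_j'=\beta_j\,\overline{y_ky_l},\qquad z_j'=\gamma_j\,\overline{z_kz_l}.
\end{equation}
Suppose that the relations
\begin{equation}\label{mod}
|y_j|^2=1+\beta_jv,\qquad |z_j|^2=1+\gamma_jw\qquad(j=1,2,3)
\end{equation}
hold at $s=t=0$ for some real numbers $v,w$. Then they hold for all $s,t$, with real functions $v(s),w(t)$, and the image of
\[
\Phi:\R^3\to\C^3,\qquad
\Phi(r,s,t)=\frac r{\sqrt3}\bigl(y_1(s)z_1(t),\,y_2(s)z_2(t),\,y_3(s)z_3(t)\bigr)
\]
is a special Lagrangian cone.
\end{theorem}

As in \cite{J}, the image of a map is called special Lagrangian if it is so wherever the map is an immersion.\footnote{This convention is needed even away from $r=0$. For $\beta=(1,1,-2)$, $\gamma=(1,-1,0)$ and $y\equiv(0,0,\sqrt3)$, the image of $\Phi$ is a line.}

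\paragraph{Previous work.}
The simplest proof I know of in the literature is Joyce's own. It uses the criterion of Harvey and Lawson \cite[Corollary III.1.11]{HL}: a $3$-fold is special Lagrangian if and only if the K\"ahler form $\omega$ and $\Im\Omega$ both vanish on it. Joyce checks that $\omega$ vanishes on the three pairs of coordinate vectors. He then expands the Jacobian determinant into six terms and observes that each is real. Further calculations give conformality \cite[Theorem 5.4]{J} and a three-variable generalization \cite[Theorem 7.1]{J}. McIntosh \cite{M} later placed these cones in the theory of spectral curves, which explains the appearance of elliptic functions but needs much more machinery.

The use of a cross product to describe special Lagrangian cones is known. Joyce \cite[Proposition 5.1]{JR} characterizes their links, in oriented conformal coordinates, by the equations $\omega(\phi,\phi_s)=0$ and $\phi_t=\overline{\phi\times\phi_s}$. These are a special case of the equation for almost complex curves in $S^6$; see \cite{HL,KTW}. We borrow the form of the second equation, but use none of these results.

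\paragraph{What is new.}
The three theorems in this note are Joyce's; the contribution is the proof. We observe that the cross product equation follows directly from \eqref{ode} and \eqref{mod}, with no prior knowledge of orthogonality or conformality, and we deduce the theorem from it. One $2\times2$ minor replaces the three symplectic pairings and the $3\times3$ determinant expansion. The Harvey--Lawson criterion is not needed. We never divide by $y_j$, $z_j$, $\beta_j$ or $\gamma_j$, so there are no exceptional cases.

Section 2 is the whole proof of Theorem \ref{main}. Sections 3 and 4 apply the same identity to the two companion theorems.

\section{Proof of Theorem \ref{main}}

As in \cite{J}, equation \eqref{ode} gives $(|y_j|^2)'=2\beta_j\Re(y_1y_2y_3)$. So \eqref{mod} persists if we extend $v$ by $v'=2\Re(y_1y_2y_3)$, and $w$ likewise.

Put $f=(y_1z_1,y_2z_2,y_3z_3)$. Then $\Phi=rf/\sqrt3$, so its image is a cone. Since $\one,\beta,\gamma$ are nonzero and mutually orthogonal, $\one\times\beta=\kappa\gamma$ for some real $\kappa\ne0$. That is, $\beta_l-\beta_k=\kappa\gamma_j$. By \eqref{ode} and \eqref{mod},
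\[
y_ky_l'-y_ly_k'
=\bigl(\beta_l|y_k|^2-\beta_k|y_l|^2\bigr)\,\bar y_j
=(\beta_l-\beta_k)\,\bar y_j
=\kappa\gamma_j\,\bar y_j .
\]
Multiply by $z_kz_l$. As $\gamma_jz_kz_l=\overline{z_j'}$, the result is the $j$th component of
\begin{equation}\label{key}
\boxed{\,f\times f_s=\kappa\,\overline{f_t}\,.}
\end{equation}
Taking the dot product of \eqref{key} with $f$, $f_s$ and $f_t$ gives
\begin{equation}\label{three}
f\perp f_t,\qquad f_s\perp f_t,\qquad \det(f,f_s,f_t)=\kappa|f_t|^2\in\R .
\end{equation}
The hypotheses are symmetric in $(y,\beta,s)$ and $(z,\gamma,t)$, so also $f\perp f_s$.

Where $\Phi$ is an immersion, $f,f_s,f_t$ form a basis of the tangent space. Divided by their lengths, they are the columns of a unitary matrix whose determinant is real, hence $\pm1$. So $\Re\Omega=\pm1$ on an orthonormal tangent basis, as required. \qed

\section{Conformality and harmonicity}

Joyce proves conformality by expanding $|\Phi_s|^2$ and $|\Phi_t|^2$ as polynomials in $v,w$ and comparing coefficients, using a trigonometric parametrization of $\beta$ and $\gamma$. Here it can be read off from \eqref{three}.

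\begin{theorem}[Joyce {\cite[Theorem 5.4]{J}}]
In Theorem \ref{main} suppose that $|\beta|=|\gamma|=1$, and put
\[
\phi(s,t)=\Phi(1,s,t),\qquad
\rho=\tfrac13-\beta_1\beta_2\beta_3\,v-\gamma_1\gamma_2\gamma_3\,w .
\]
Then $\phi,\phi_s,\phi_t$ are mutually Hermitian orthogonal, and
\[
|\phi|=1,\qquad |\phi_s|^2=|\phi_t|^2=\rho .
\]
The maps $\phi:\R^2\to S^5$ and $[\phi]:\R^2\to\mathbb{CP}^2$ are harmonic and conformal, where the conformal factor is allowed to vanish.
\end{theorem}

\begin{proof}
Orthogonality was proved above, and $3|\phi|^2=(\one+v\beta)\cdot(\one+w\gamma)=3$. Now $|\kappa|=\sqrt3$, so \eqref{three} and its mirror image give
\[
\sqrt3\,|f_t|^2=|\det(f,f_s,f_t)|=\sqrt3\,|f_s|^2 .
\]
Thus $\phi$ is conformal.

Differentiating \eqref{ode}, and using \eqref{mod} and $\beta_k+\beta_l=-\beta_j$, we get
\[
y_j''=\beta_j\bigl(\beta_k|y_l|^2+\beta_l|y_k|^2\bigr)y_j
=\bigl(2\beta_1\beta_2\beta_3\,v-\beta_j^2\bigr)y_j ,
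\]
and likewise for $z_j$. The matrix with columns $\one/\sqrt3,\beta,\gamma$ is orthogonal, so its rows are unit vectors and $\beta_j^2+\gamma_j^2=\frac23$. Hence
\[
\Delta\phi=\phi_{ss}+\phi_{tt}=-2\rho\,\phi .
\]
This vector is normal to $S^5$, so $\phi$ is harmonic. The conformal factor is determined by $0=\frac12\Delta|\phi|^2=|\phi_s|^2+|\phi_t|^2-2\rho$.

The passage to $\mathbb{CP}^2$ is the standard one, also used in \cite{J}. Since $\phi_s,\phi_t\perp\phi$, the map $\phi$ is horizontal for the Hopf projection $\pi$, which is a Riemannian submersion. For a horizontal map, $\pi\circ\phi$ induces the same metric as $\phi$, and the tension fields satisfy $\tau(\pi\circ\phi)=d\pi(\tau(\phi))$; see \cite[\S2]{M}. So $[\phi]=\pi\circ\phi$ is conformal and harmonic.
\end{proof}

In Joyce's notation, $\rho=2(a+bv+cw)$. His alternative formulas for $b$ follow from $\sum\beta_j^3=3\beta_1\beta_2\beta_3$ and $\sum\beta_j\gamma_j^2=\sum\beta_j(\frac23-\beta_j^2)=-\sum\beta_j^3$. Those for $c$ follow by symmetry.

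\section{Three variables}

\begin{theorem}[Joyce {\cite[Theorem 7.1]{J}}]
Let $\alpha,\beta,\gamma\in\R^3$ be nonzero and mutually orthogonal, with $\sum_j\alpha_j\beta_j\gamma_j=0$. Let $x(r),y(s),z(t)$ be maps from open intervals to $\C^3$ satisfying \eqref{ode} and $x_j'=\alpha_j\overline{x_kx_l}$. Suppose that \eqref{mod} and $|x_j|^2=1+\alpha_ju$ hold at one point $(r,s,t)$, for some real $u,v,w$. Then they hold everywhere, with real functions $u(r),v(s),w(t)$, and the image of
\[
\Psi(r,s,t)=(x_1y_1z_1,\;x_2y_2z_2,\;x_3y_3z_3)
\]
is special Lagrangian.
\end{theorem}

\begin{proof}
The first assertion follows as in Section 2. Fix a point at which $\Psi$ is an immersion, and define $p,q\in\R^3$ by
\[
p_j=\alpha_j|y_j|^2=\alpha_j+v\,\alpha_j\beta_j,\qquad
q_j=\beta_j|x_j|^2=\beta_j+u\,\alpha_j\beta_j .
\]
Both are orthogonal to $\gamma\neq0$, so $p\times q=\lambda\gamma$ for some $\lambda\in\R$. The differential equations give
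\begin{align*}
(\Psi_r\times\Psi_s)_j
&=(x_k'y_k\,x_ly_l'-x_l'y_l\,x_ky_k')\,z_kz_l\\
&=(p_kq_l-p_lq_k)\,\overline{x_jy_j}\,z_kz_l
=\lambda\,\overline{x_jy_jz_j'} .
\end{align*}
That is, $\Psi_r\times\Psi_s=\lambda\overline{\Psi_t}$.

The vectors $\Psi_r,\Psi_s,\Psi_t$ are independent over $\R$, so they do not lie in one complex line. The hypotheses are symmetric in the three variables, so we may assume that $\Psi_r,\Psi_s$ are independent over $\C$. Then $\lambda\ne0$, and taking dot products gives
\[
\Psi_r\perp\Psi_t,\qquad\Psi_s\perp\Psi_t,\qquad
\det(\Psi_r,\Psi_s,\Psi_t)=\lambda|\Psi_t|^2\in\R\setminus\{0\}.
\]
In particular $\Psi_r,\Psi_t$ are also independent over $\C$, and the same argument applied to this pair gives $\Psi_r\perp\Psi_s$. The normalized vectors are again the columns of a unitary matrix of determinant $\pm1$.
\end{proof}

\end{document}
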